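\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ws}{w^{\mathrm s}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\X}{\mathbb X}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Selection and stability of semi-similar Prandtl flows]
{Semi-similar Prandtl Flows:\\ A Short Proof of Selection and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Tao, Xin, Yau, and Zhao showed that time-monotone semi-similar Prandtl
flows with outer flow $x^m$, $m\geq1$, are global and converge to the
Falkner--Skan profile in a weighted $C^2$ norm. We give a short proof, with an
explicit rate. A first integral of the Crocco equation controls the normal
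derivatives. One comparison lemma for an implicit time discretization gives
all the remaining estimates, and no local existence theory is needed. The same
two tools prove nonlinear stability under perturbations that are not
semi-similar. One hypothesis of the original stability theorem has to be
corrected. We prove that theorem under the condition which its original proof
uses, and show by an example that it fails under the printed one.
\end{abstract}

\maketitle

\section{Introduction}

We consider the boundary layer beneath the outer flow $U(x)=x^m$, where
$m\geq1$ is fixed. For $t>0$, $0<x<L$, and $y>0$, it is governed by the Prandtl
system
\begin{equation}\label{eq:prandtl}
\left\{
\begin{aligned}
&u_t+uu_x+vu_y-u_{yy}=UU_x,\qquad u_x+v_y=0,\\
&u|_{y=0}=v|_{y=0}=0,\qquad u\to U\quad\text{as }y\to\infty.
\end{aligned}
\right.
\end{equation}

The theory of solutions with $u_y>0$ goes back to Oleinik, who used the Crocco
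transformation, the maximum principle, and the method of lines \cite{O,OS}.
Global solutions for favorable pressure were obtained by Xin and Zhang
\cite{XZ}, and their regularity was studied in \cite{XZZ} and, for $U\equiv1$,
in \cite{JLY}. Guo, Wang, and Zhang \cite{GWZ} proved dynamic stability of
Blasius-like states. They observed that concavity of the Crocco profile and
upper bounds on its time and tangential derivatives sustain each other.

Semi-similar flows are those for which $u/U$ depends only on $tx^{m-1}$ and
$yx^{(m-1)/2}$; see \cite{Sun}. Their dynamics were determined by Gao, Tao,
Xin, Yau, and Zhao \cite{GTXYZ}, who found that time monotonicity produces
strict concavity after a transient, and hence damping. Their proof uses two
Riccati inequalities and separate barriers for normal, time, and mixed
derivatives. For stability it adds a coupled comparison system and a bootstrap
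on five norms. Local existence and continuation are adapted from \cite{OS}.

\medskip
\noindent\textbf{The result in brief.}
We derive both the convergence theorem and the stability theorem of
\cite{GTXYZ}, existence included, from two elementary lemmas. The first theorem
is proved as stated there. The second is false as printed, and we prove it with
one hypothesis corrected. We work throughout in Crocco variables.

\subsection{Global existence and convergence of semi-similar flows}

Put
\[
 \tau=tx^{m-1},\qquad \xi=\ln x,\qquad \eta=u/x^m,\qquad w=x^{-(3m-1)/2}u_y.
\]
A prime on a function of $\eta$ denotes $\partial_\eta$. We write
\[
 b=m(1-\eta^2),\qquad k=\frac{3m-1}2,\qquad c=\frac{m+1}2,\qquad
 \gamma=\frac{m+1}5,
\]
and $Q[w]=w^2w''-bw'-k\eta w$. Then \eqref{eq:prandtl} becomes
\begin{equation}\label{eq:crocco}
\left\{
\begin{aligned}
&[1+(m-1)\tau\eta]\,\partial_\tau w+\eta\,\partial_\xi w=Q[w],\\
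&ww'|_{\eta=0}=-m,\qquad w|_{\eta=1}=0,
\end{aligned}
\right.
\end{equation}
for $\tau>0$, $\xi<\ln L$, and $0<\eta<1$. We call the condition at $\eta=0$
the wall condition. A solution is semi-similar if it does not depend on $\xi$.

The Falkner--Skan problem
\[
 f_{rrr}+cff_{rr}+m(1-f_r^2)=0,\qquad f(0)=f_r(0)=0,\quad f_r(\infty)=1,
\]
has a solution with $f_{rr}>0$ on $[0,\infty)$ and $f_{rr}(\infty)=0$
\cite[Chapter~XIV]{H}. Setting $W(f_r)=f_{rr}$ gives a steady solution $W$ of
\eqref{eq:crocco}, smooth and positive on $[0,1)$. It is called
$\overline w_m$ in \cite{GTXYZ}.

\begin{lemma}\label{lem:W}
On $[0,1)$,
\[
 \gamma\leq-WW''\leq2m,\qquad \frac bW\leq-W'\leq\frac{2mW}b.
\]
\end{lemma}

Such bounds are known with unspecified constants \cite{OS,GZZ,GTXYZ}. A proof
is in Appendix~\ref{app:W}. With suprema over $\xi$ and $\eta$, define
\begin{gather*}
 \|z\|=\sup\frac{|z|}W,\qquad
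 \|z\|_2=\|z\|+\sup\frac{|z'|}{|W'|}+\sup\frac{|z''|}{|W''|},\\
 \|z(\tau)\|_\X=\|z\|_2+\|\partial_\xi z\|+[1+(m-1)\tau]\,\|\partial_\tau z\|.
\end{gather*}
The decay rate will be
\[
 \rho(\tau)=
 \begin{cases}
 e^{-\gamma\tau},&m=1,\\
 [1+(m-1)\tau]^{-\gamma/(m-1)},&m>1.
 \end{cases}
\]

\begin{theorem}\label{thm:A}
Let $\ws_0\in C^2([0,1))$ satisfy the wall condition and, for some $E\geq1$,
\begin{equation}\label{eq:data}
 \ws_0\geq W/E,\qquad \|\ws_0\|_2\leq E,\qquad Q[\ws_0]\leq0.
\end{equation}
Then \eqref{eq:crocco} has exactly one semi-similar solution
\[
 \ws\in C^{1,2}([0,\infty)\times[0,1))\cap C([0,\infty)\times[0,1])
\]
that is positive for $\eta<1$ and has initial value $\ws_0$. There is
$C=C(m,E)$ such that, for all $\tau\geq0$,
\begin{equation}\label{eq:A}
 W\leq\ws\leq EW,\qquad \partial_\tau\ws\leq0,\qquad
 \|\ws(\tau)-W\|_\X\leq C\rho(\tau).
\end{equation}
\end{theorem}

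This is \cite[Theorem~1.2]{GTXYZ}. Every estimate listed there follows from
\eqref{eq:A}, with the exponents $\beta_1=2/5$ and $\beta_m=\gamma/(m-1)$ for
$m>1$.

\subsection{Stability of semi-similar flows}

Solutions that depend on $\xi$ are understood in the class measured by $\X$.
They are positive and locally Lipschitz for $\eta<1$, $w''$ is locally bounded
there, and the equation holds almost everywhere. Then $w'$ is continuous, and
the boundary conditions hold pointwise. At a fixed time, $\partial_\tau w$ is
read from the equation.

\begin{theorem}\label{thm:B}
There are $\delta_0,C>0$, depending only on $m$ and $E$, with the following
property. Let $\ws_0$ be as in Theorem~\ref{thm:A}. Let $w_0(\xi,\eta)$ satisfy
the wall condition, tend to $\ws_0$ as $\xi\to-\infty$, and obey
\begin{equation}\label{eq:small}
 \|w_0-\ws_0\|_2+\|\partial_\xi w_0\|\leq\delta\leq\delta_0.
\end{equation}
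\begin{enumerate}
\item[(i)] Problem \eqref{eq:crocco} has a global solution $w$ with initial
value $w_0$, which tends to $\ws$ as $\xi\to-\infty$. For all $\tau\geq0$,
\[
 \|w-W\|_\X\leq C\rho(\tau),\qquad
 \|w-\ws\|+\|\partial_\xi w\|\leq C\delta\rho(\tau).
\]
\item[(ii)] Suppose that $q_0=Q[\ws_0]$ belongs to
$C^{1,1}_{\rm loc}([0,1))$ and satisfies
\begin{equation}\label{eq:high}
 |q_0''|\leq E|W''|,\qquad q_0'(0)=m\,q_0(0)/\ws_0(0)^2.
\end{equation}
Then $\|w(\tau)-\ws(\tau)\|_\X\leq C\delta\rho(\tau)$ for all $\tau\geq0$.
\end{enumerate}
\end{theorem}

The conclusion of (ii) is that of \cite[Theorem~1.8]{GTXYZ}. The identity in
\eqref{eq:high} is the first of the corner compatibility conditions assumed
there. In place of the inequality in \eqref{eq:high}, that theorem assumes
\begin{equation}\label{eq:printed}
 |\partial_\eta^i\ws_0|\leq\frac{E}{(1-\eta)^{i-1}\sigma},\quad i=3,4,
 \qquad \sigma=\sqrt{-\ln[\mu(1-\eta)]},
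\end{equation}
with $\mu=\mu(m)\in(0,1)$. Its proof relies on the bound
$|\partial_{\tau\eta\eta}\ws|\leq C|W''|$ of \cite[Theorem~1.4]{GTXYZ}, and at
$\tau=0$ this bound is the inequality in \eqref{eq:high}. Thus (ii) covers every
background for which that proof is valid. The bound does not follow from
\eqref{eq:printed}, which controls the term $(\ws_0)^2\partial_\eta^4\ws_0$ of
$q_0''$ only by $C\sigma^2|W''|$. No other argument can close this gap.

\begin{proposition}\label{prop:false}
For every $m\geq1$, Theorem~\ref{thm:B}(ii) becomes false if the inequality in
\eqref{eq:high} is replaced by \eqref{eq:printed}. This holds even for smooth
data that are compatible at the corner to any prescribed finite order.
\end{proposition}

\medskip
\noindent\textit{Proof strategy.}
The weights and the damping mechanism come from \cite{GTXYZ}, and the
simultaneous propagation of concavity and one-sided derivative bounds follows
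\cite{GWZ}. Three changes shorten the proof.

First, we integrate the equation in $\eta$ instead of differentiating it. This
expresses $w'$ through $w$ and $Q[w]$, monotonically in $Q[w]$. The normal
derivative estimates and strict concavity can be read off from the formula.
For the steady profile the formula is known \cite{WGZ,GZZ,GTXYZ}. We apply it
to each time slice of the evolution.

Second, we discretize time, as in Rothe's method and Oleinik's method of lines.
Each step is an ordinary differential equation, and differences of two profiles
vanish at the degenerate edge $\eta=1$. One comparison lemma handles all the
differences that occur.

Third, we allow $Q[w_0]$ to be slightly positive. The semi-similar and the
perturbed solution then come from the same construction, and stability becomes
a linear estimate between two solutions that are already under control.

Section~\ref{sec:flows} constructs the solutions and proves
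Theorem~\ref{thm:A}. Section~\ref{sec:stab} proves Theorem~\ref{thm:B}.
Appendix~\ref{app:W} proves Lemma~\ref{lem:W}. Appendix~\ref{app:false}, on
which neither theorem depends, proves Proposition~\ref{prop:false}.

\section{Crocco flows with almost monotone data}\label{sec:flows}

Constants $C$ depend only on $m$ and $E$, unless a subscript shows a further
dependence. A \emph{profile} is a function $u\in C^{1,1}_{\rm loc}([0,1))$ that
satisfies the wall condition and
\[
 (1+2E)^{-1}W\leq u\leq(1+2E)W.
\]
From now on $u$ and $v$ no longer denote velocities. Set
\[
 \cL_{u,v}z=u^2z''-bz'-k\eta z+(u+v)v''z,\qquad
 \cB_{u,v}z=\Bigl(z'-\frac m{uv}z\Bigr)\Big|_{\eta=0}.
\]
For two profiles,
\begin{equation}\label{eq:diff}
 Q[u]-Q[v]=\cL_{u,v}(u-v),\qquad \cB_{u,v}(u-v)=0.
\end{equation}

\subsection{Normal derivatives and strict concavity}

Since $k+c=2m$, we have $(u'+b/u)'=Q[u]/u^2-c\eta/u$. The wall condition says
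that $u'+b/u$ vanishes at $\eta=0$. Hence
\begin{equation}\label{eq:first}
 u'=-\frac bu+\int_0^\eta\Bigl(\frac{Q[u]}{u^2}-\frac{c\zeta}u\Bigr)d\zeta.
\end{equation}

\begin{lemma}\label{lem:normal}
Let $u$ and $v$ be profiles.
\begin{enumerate}
\item[(a)] If $\|Q[v]\|\leq A$, then
$\|u-v\|_2\leq C_A\bigl(\|u-v\|+\|Q[u]-Q[v]\|\bigr)$.
\item[(b)] $(u+v)v''\leq-2\gamma+C\bigl(\|u-W\|+\|v-W\|+\|Q[v]_+\|\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:W} gives $1/W\leq-W''/\gamma$, and therefore
\[
 \frac bW+\int_0^\eta\frac{d\zeta}W\leq C|W'|,\qquad b|W'|\leq2mW.
\]
Let $\|Q[v]\|\leq A$. Then \eqref{eq:first} gives $|v'|\leq C_A|W'|$, and the
definition of $Q$ gives $W|v''|\leq C_A$. Put $z=u-v$, $F=Q[u]-Q[v]$, and
$\eps=\|z\|+\|F_+\|$. Subtracting the two identities \eqref{eq:first}, we get
\[
 z'=\frac{bz}{uv}+\int_0^\eta\Bigl(\frac F{u^2}
 -\frac{(u+v)Q[v]z}{u^2v^2}+\frac{c\zeta z}{uv}\Bigr)d\zeta
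 \leq C_A\eps|W'|.
\]
By \eqref{eq:diff},
\begin{equation}\label{eq:onesided}
 u^2z''=F+bz'+k\eta z-(u+v)v''z\leq C_A\eps W.
\end{equation}
The same formulas give lower bounds with $F_-$ in place of $F_+$. This proves
(a).

For (b), let $\eps$ be the sum of the three norms. Apply \eqref{eq:onesided} to
the pair $(v,W)$. It gives $v''\leq W''+C\eps/W$, so
$(u+v)v''\leq2WW''+C\eps\leq-2\gamma+C\eps$.
\end{proof}

\subsection{Construction of discrete solutions}

Let $w_0$ satisfy the wall condition and \eqref{eq:small}, with
$\delta_0\leq1/(2E)$. The case $\delta=0$ is that of Theorem~\ref{thm:A}. Since
$w_0$ is continuous, the bound on $\|w_0-\ws_0\|_2$ holds for every $\xi$.

In the time $s=\int_0^\tau[1+(m-1)\theta]^{-1}d\theta$ we have
$\partial_s=[1+(m-1)\tau]\partial_\tau$ and $\rho=e^{-\gamma s}$. The equation
reads
\begin{equation}\label{eq:s}
 \alpha\,\partial_sw+\eta\,\partial_\xi w=Q[w],\qquad
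 \alpha=\eta+(1-\eta)e^{-(m-1)s}.
\end{equation}
For a step $0<h\leq\min\{1,1/\gamma\}$, put
\begin{gather*}
 \alpha_n=\alpha|_{s=nh},\qquad \rho_n=(1+\gamma h)^{-n},\qquad
 \omega_n=(1+nh)^{-1},\\
 Dz=\frac{z(\xi)-z(\xi-h)}h,\qquad M_nz=z-\frac{h\eta}{\alpha_n}Dz.
\end{gather*}
Note that $\rho_{n-1}\leq2\rho_n\leq C\omega_n$. Since
$\eta\leq\alpha_n\leq1$, $M_nz$ is a convex combination of $z(\xi)$ and
$z(\xi-h)$. We replace \eqref{eq:s} by
\begin{equation}\label{eq:scheme}
 \alpha_n\frac{w_n-M_nw_{n-1}}h=Q[w_n],\qquad n\geq1.
\end{equation}
For each $\xi$, this is an ordinary differential equation in $\eta$.

\begin{proposition}\label{prop:scheme}
There are profiles $w_n(\xi,\cdot)\in C^2([0,1))$, $n\geq1$, that solve
\eqref{eq:scheme}, and $\|w_n-W\|\leq2E\rho_n$ for all $n\geq0$. They are
independent of $\xi$ if $w_0$ is.
\end{proposition}

\begin{proof}
Let $\lambda_n=1+2E\rho_n$ and $\mu_n=1/\lambda_n$. We construct $w_n$ between
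$\mu_nW$ and $\lambda_nW$. These bounds hold for $n=0$. Assume them for $n-1$,
fix $\xi$, and put $y=M_nw_{n-1}$. We have
\[
 \lambda_{n-1}-\lambda_n=\gamma h(\lambda_n-1),\qquad
 Q[\lambda W]=\lambda(\lambda^2-1)W^2W''.
\]
Hence, by Lemma~\ref{lem:W},
\begin{equation}\label{eq:barriers}
\begin{aligned}
 \alpha_n(\lambda_nW-y)/h&\geq-\gamma(\lambda_n-1)W>Q[\lambda_nW],\\
 \alpha_n(\mu_nW-y)/h&\leq\gamma\mu_n(1-\mu_n)W<Q[\mu_nW].
\end{aligned}
\end{equation}

We use the classical shooting argument. For $t\in[\mu_nW(0),\lambda_nW(0)]$,
solve $Q[u]=\alpha_n(u-y)/h$ with $u(0)=t$ and $u'(0)=-m/t$. Let $T_+$ be the
set of $t$ for which $u$ exceeds $\lambda_nW$ before it meets $\mu_nW$, and
define $T_-$ symmetrically. These sets are relatively open and disjoint.
Comparing slopes at $\eta=0$ shows that each contains an endpoint of the
interval. So some $t$ lies in neither, and we take the least one.

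The corresponding $u$ meets neither barrier. Indeed, a transversal first contact
would put $t$ in $T_+$ or $T_-$. At a tangential first contact with
$\lambda_nW$, \eqref{eq:barriers} gives $u''>\lambda_nW''$, although
$u<\lambda_nW$ to the left. The lower barrier is excluded likewise. Between the
barriers, $|u''|\leq C_{h,J}(1+|u'|)$ on each compact $J\subset[0,1)$. Thus $u$
exists on $[0,1)$, and we set $w_n=u$.
\end{proof}

\subsection{Large-time behavior}

The next lemma gives all further decay estimates. Its functions may depend on
$\xi$ as a parameter.

\begin{lemma}\label{lem:damp}
Let $A\geq1$, $\eps\geq0$, and $\|z_0\|\leq\eps$. For $1\leq n\leq N$, let
$u_n,v_n$ be profiles with
\begin{equation}\label{eq:pair}
 \|u_n-W\|+\|v_n-W\|+\|Q[v_n]_+\|\leq A\omega_n.
\end{equation}
Let $z_n\in C^{1,1}_{\rm loc}([0,1))$, with $z_n/W$ bounded, satisfy
\begin{gather*}
 \alpha_n\frac{z_n-y_n}h=\cL_{u_n,v_n}z_n+f_n,\qquad
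 |\cB_{u_n,v_n}z_n|\leq\eps\rho_n,\\
 \|y_n\|\leq\|z_{n-1}\|,\qquad
 \|f_n\|\leq A\omega_n\|z_{n-1}\|+\eps\rho_n.
\end{gather*}
If $h$ is small in terms of $m,E,A$, then $\|z_n\|\leq C_A\eps\rho_n$ for
$n\leq N$. The same holds if $z_n,y_n,f_n$ are replaced by their positive parts
inside every norm.
\end{lemma}

\begin{proof}
Put $x_n=\|z_n\|/\rho_n$ and $C_0=1+2/\gamma+1/|W'(0)|$. Consider a step at
which
\begin{equation}\label{eq:up}
 x_n>\max\{x_{n-1},C_0\eps\}.
\end{equation}
Let $C_0\eps\rho_n<\theta<\|z_n\|$. After changing the signs of $z_n,y_n,f_n$
if necessary, $g=z_n-\theta W$ is positive somewhere for some $\xi$. Since
$g\to0$ as $\eta\to1$, it has a positive maximum at some $\eta_*<1$. If
$\eta_*=0$, then $g'(0)\geq-\eps\rho_n+\theta|W'(0)|>0$, which is impossible.
So $g'=0$ and $g''\leq0$ at $\eta_*$. At that point, $Q[W]=0$,
Lemma~\ref{lem:normal}(b), and \eqref{eq:pair} give
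\[
 \cL_{u_n,v_n}z_n\leq\theta(u_n^2-W^2)W''+(u_n+v_n)v_n''z_n
 \leq(-2\gamma+C_A\omega_n)z_n.
\]
(If second derivatives exist only almost everywhere, use points tending to
$\eta_*$ at which $g''\leq0$. They have positive measure in every neighborhood,
since $g$ cannot be strictly convex near its maximum.)

Divide the equation by $W(\eta_*)$ and let $\theta\uparrow\|z_n\|$. For some
$a\in[e^{-(m-1)nh},1]$ we obtain
\[
 a\,\frac{\|z_n\|-\|z_{n-1}\|}h
 \leq(-2\gamma+C_A\omega_n)\|z_n\|+A\omega_n\|z_{n-1}\|+\eps\rho_n.
\]
Insert $\|z_{n-1}\|=(1+\gamma h)\rho_nx_{n-1}$ and use \eqref{eq:up}. This
yields
\[
 0<a\,\frac{x_n-x_{n-1}}h\leq\Bigl(C_1\omega_n-\frac\gamma2\Bigr)x_n,
 \qquad C_1=C_1(m,E,A).
\]
It follows that $nh\leq S:=2C_1/\gamma$, and then that
$(1-\Lambda h)x_n\leq x_{n-1}$, where $\Lambda=C_1e^{(m-1)S}$.

Take $h\leq1/(2\Lambda)$. We have shown that $\max\{x_n,C_0\eps\}$ increases in
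at most $S/h$ steps, each time by a factor at most $e^{2\Lambda h}$. Therefore
$x_n\leq C_0e^{2\Lambda S}\eps$. For positive parts the proof is the same,
without the change of sign.
\end{proof}

Put $p_n=(w_n-w_{n-1})/h$ for $n\geq1$ and $p_0=Q[w_0]-\eta Dw_0$. With the
convention $w_{-1}=w_0$, \eqref{eq:scheme} gives
\begin{equation}\label{eq:Qp}
 Q[w_n]=\alpha_np_n+\eta Dw_{n-1},\qquad n\geq0.
\end{equation}
Subtract two consecutive identities and use \eqref{eq:diff}. For $n\geq1$,
\begin{equation}\label{eq:p}
 \alpha_n\frac{p_n-M_np_{n-1}}h=\cL_{w_n,w_{n-1}}p_n+d_np_{n-1},\qquad
 \cB_{w_n,w_{n-1}}p_n=0,
\end{equation}
where $M_1p_0$ is to be read as $p_0$, and
\[
 d_n=\frac{\alpha_{n-1}-\alpha_n}h,\qquad 0\leq d_n\leq C\omega_n,\qquad
 |d_{n+1}-d_n|\leq Ch.
\]

\begin{proposition}\label{prop:bounds}
If $\delta_0$ and $h$ are small in terms of $m$ and $E$, then for all $n\geq0$,
\begin{gather}
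 \|(p_n)_+\|+\|\partial_\xi w_n\|\leq C\delta\rho_n,\label{eq:b1}\\
 \|p_n\|+\|Q[w_n]\|+\|w_n-W\|_2\leq C\rho_n.\label{eq:b2}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{eq:data}, \eqref{eq:small}, and \eqref{eq:diff}, we have
$\|p_0\|\leq C$ and $\|Q[w_0]_+\|+\|(p_0)_+\|\leq C\delta$. We prove by
induction that
\begin{equation}\label{eq:ind}
 Q[w_n]\leq\rho_nW.
\end{equation}
For small $\delta_0$ this holds at $n=0$. Assume it for $n<N$.

For $\ell>0$, the difference $z_n=w_n(\xi)-w_n(\xi-\ell)$ satisfies the
hypotheses of Lemma~\ref{lem:damp} for $n<N$. Here the pair is
$(w_n(\xi),w_n(\xi-\ell))$, $y_n=M_nz_{n-1}$, $f_n=0$, and $\eps=\delta\ell$.
Hence $\|\partial_\xi w_n\|\leq C\delta\rho_n$ for $n<N$.

The pair $(w_n,w_{n-1})$ satisfies \eqref{eq:pair} for $n\leq N$. The
one-sided form of the lemma, applied to \eqref{eq:p}, gives
$\|(p_n)_+\|\leq C\delta\rho_n$ for $n\leq N$. By \eqref{eq:Qp},
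$Q[w_N]\leq C\delta\rho_NW$, with $C$ independent of $N$. If $C\delta_0\leq1$,
this proves \eqref{eq:ind} and \eqref{eq:b1}.

The two-sided form of the lemma now gives $\|p_n\|\leq C\rho_n$. The rest of
\eqref{eq:b2} follows from \eqref{eq:Qp} and Lemma~\ref{lem:normal}(a) with
$v=W$.
\end{proof}

\begin{proposition}\label{prop:limit}
Along a sequence $h\to0$, the $w_n$ converge to a global solution $w$ of
\eqref{eq:crocco} with initial value $w_0$. For all $\tau\geq0$,
\[
 \|w-W\|_\X\leq C\rho,\qquad
 \|(\partial_sw)_+\|+\|\partial_\xi w\|\leq C\delta\rho.
\]
\end{proposition}

\begin{proof}
Interpolate the $w_n$ linearly in $s$. By Proposition~\ref{prop:bounds}, the
derivatives $\partial_s,\partial_\xi,\partial_\eta,\partial_\eta^2$ of the
interpolants are bounded on compact subsets of $\{\eta<1\}$, uniformly in $h$.
Along a sequence, the interpolants and their first $\eta$-derivatives therefore
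converge locally uniformly, and the other three derivatives converge weak-$*$.
The piecewise constant interpolants have the same limit.

Equation \eqref{eq:Qp} is linear in the weakly convergent terms, so the limit
solves \eqref{eq:s}. The boundary conditions and the bounds persist, since
$\rho_n\to e^{-\gamma s}$ as $nh\to s$. The bounds hold at every time because
$w''$ and $\partial_\xi w$, and hence $\partial_sw$, are weak-$*$ continuous
in $s$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:A}}

\begin{proof}
Proposition~\ref{prop:limit} with $\delta=0$ gives a semi-similar solution
$\ws$ that decreases in time and tends to $W$. This proves \eqref{eq:A}.

\smallskip
\noindent\textbf{Classical regularity.}
We use interior Schauder regularity \cite[Chapters~III--IV]{LSU} in the
following form. Suppose that $V_\tau=aV''+F$ almost everywhere in an open
rectangle, that $V_\tau$ and $V''$ are bounded, and that $a\geq a_0>0$ and $F$
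are H\"older continuous. Then $V_\tau$ and $V''$ are H\"older continuous on
compact subsets, with norms controlled by $\sup|V|$, $a_0$, and the H\"older
norms of $a$ and $F$.

Write $w=\ws$ and $V=w^2+2m\eta$. Then $V'=0$ at $\eta=0$, and
$V_\tau=aV''+F$ with
\[
 a=\frac{w^2}{1+(m-1)\tau\eta},\qquad
 F=-2\,\frac{(ww')^2+bww'+k\eta w^2}{1+(m-1)\tau\eta}.
\]
Both coefficients are locally H\"older continuous up to $\tau=0$, because
$w_\tau$ and $w''$ are locally bounded. Extend $V,a,F$ evenly to $|\eta|<1$.
The quoted result shows that $V\in C^{1,2}$ for $\tau>0$.

Let $(\tau_j,\eta_j)\to(0,\eta_*)$ with $\tau_j>0$ and $|\eta_*|<1$, and put
\[
 V_j(t,x)=\frac{V(\tau_jt,\eta_j+\sqrt{\tau_j}\,x)-V(0,\eta_j)
 -\sqrt{\tau_j}\,xV'(0,\eta_j)}{\tau_j}.
\]
The derivatives $\partial_tV_j$ and $\partial_x^2V_j$ are uniformly bounded.
Every subsequential limit is $O(t+x^2)$ and solves the equation with
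coefficients frozen at $(0,\eta_*)$. Its initial value is $V''(0,\eta_*)x^2/2$,
since $V(0,\cdot)\in C^2$. By Tychonoff's uniqueness theorem for the heat
equation, the limit is this polynomial plus a multiple of $t$. The Schauder
bound near $(1,0)$ gives
\[
 V''(\tau_j,\eta_j)=\partial_x^2V_j(1,0)\longrightarrow V''(0,\eta_*).
\]
So $w''$ is continuous up to $\tau=0$, and by the equation so is $w_\tau$.

\smallskip
\noindent\textbf{Uniqueness.}
Let $u$ be another solution in the stated class. Suppose that $u-EW$ has a
positive maximum on $[0,T]\times[0,1]$. It is not attained at $\eta=0$, where
we would have $u'=-m/u>EW'$. At a maximum with $\tau>0$ and $0<\eta<1$,
\[
 Q[u]=Q[EW]+\cL_{u,EW}(u-EW)<0,
\]
which contradicts $u_\tau\geq0$. Hence $u\leq EW$, and
$(u+\ws)(\ws)''\leq C$. By \eqref{eq:diff}, the same argument shows that
$e^{-(C+1)\tau}(u-\ws)$ has neither a positive maximum nor a negative minimum.
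Thus $u=\ws$.
\end{proof}

\section{Nonlinear stability}\label{sec:stab}

Let $v_n$ and $q_n$ be the sequences $w_n$ and $p_n$ for the datum $\ws_0$. In
particular, $q_0=Q[\ws_0]$. Proposition~\ref{prop:bounds} applies to both data,
so any pair of profiles taken from steps $n$ and $n-1$ satisfies
\eqref{eq:pair}. For profiles whose norms $\|\cdot\|_2$ are at most $C$, the
definitions give
\begin{equation}\label{eq:ops}
\begin{aligned}
 \|(\cL_{u,v}-\cL_{\tilde u,\tilde v})q\|
 &\leq C\bigl(\|u-\tilde u\|\,\|q\|_2+\|v-\tilde v\|_2\|q\|\bigr),\\
 |(\cB_{u,v}-\cB_{\tilde u,\tilde v})q|
 &\leq C\bigl(\|u-\tilde u\|+\|v-\tilde v\|\bigr)\|q\|.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:q}
If \eqref{eq:high} holds and $h$ is small, then $\|q_n\|_2\leq C\rho_n$.
\end{proposition}

\begin{proof}
Integrating \eqref{eq:high} from $\eta=0$ gives $\|q_0\|_2\leq C$. Write
$\cL_n,\cB_n$ for the operators of the pair $(v_n,v_{n-1})$, and put
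$z_n=(q_n-q_{n-1})/h$. For $n\geq1$, \eqref{eq:p} reads
\begin{equation}\label{eq:q}
 \alpha_nz_n=\cL_nq_n+d_nq_{n-1},\qquad \cB_nq_n=0.
\end{equation}
Also $\cB_0q_0=0$, by \eqref{eq:high}. Since $h\cL_nq_n=Q[v_n]-Q[v_{n-1}]$,
Lemma~\ref{lem:normal}(a) gives
\begin{equation}\label{eq:q2}
 \|q_n\|_2\leq C(\rho_n+\|z_n\|),\qquad n\geq1.
\end{equation}

Differences of \eqref{eq:q} yield $\alpha_n(z_n-z_{n-1})/h=\cL_nz_n+f_n$ for
$n\geq2$, where
\[
 f_n=\frac{\cL_n-\cL_{n-1}}h\,q_{n-1}+2d_nz_{n-1}
 +\frac{d_n-d_{n-1}}h\,q_{n-2}.
\]
For $n=1$ the same equation holds with $f_1=0$ if we define
$z_0=(\cL_1q_0+d_1q_0)/\alpha_1$, and then $\|z_0\|\leq C$. By \eqref{eq:ops},
\eqref{eq:b2}, and \eqref{eq:q2},
\[
 \|f_n\|\leq C\omega_n\|z_{n-1}\|+C\rho_n,\qquad
 |\cB_nz_n|=\frac{|(\cB_n-\cB_{n-1})q_{n-1}|}h\leq C\rho_n.
\]
Lemma~\ref{lem:damp} gives $\|z_n\|\leq C\rho_n$, and \eqref{eq:q2} concludes
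the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:B}}

\begin{proof}
Let $w$ be given by Proposition~\ref{prop:limit}. By the uniqueness in
Theorem~\ref{thm:A}, the $v_n$ converge to $\ws$.

\smallskip
\noindent\textbf{Part (i).}
The difference $e_n=w_n-v_n$ solves
\begin{equation}\label{eq:e}
 \alpha_n\frac{e_n-M_ne_{n-1}}h=\cL_{w_n,v_n}e_n,\qquad \cB_{w_n,v_n}e_n=0.
\end{equation}
Lemma~\ref{lem:damp} gives $\|e_n\|\leq C\delta\rho_n$. Together with
Proposition~\ref{prop:limit}, this proves the estimates in (i).

For the entrance condition, fix $X<\ln L$. Let $\kappa_n$ be the unweighted
supremum of $|e_n|$ over $\xi\leq X$ and $0\leq\eta<1$. For fixed $\xi$, a
nonzero maximum of $|e_n|$ is attained in $(0,1)$, by the boundary conditions.
Evaluating \eqref{eq:e} there gives $(1-C_Th)\kappa_n\leq\kappa_{n-1}$ for
$nh\leq T$. In the limit,
\[
 \sup_{s\leq T,\ \xi\leq X}|w-\ws|\leq e^{C_TT}\sup_{\xi\leq X}|w_0-\ws_0|.
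\]
The functions $w_0(\xi,\cdot)$ are equicontinuous on $[0,1]$, because
$|w_0'|\leq C|W'|$. So the right-hand side tends to zero as $X\to-\infty$.

\smallskip
\noindent\textbf{Part (ii).}
Put $z_n=p_n-q_n$, so that $\|z_0\|\leq C\delta$. By \eqref{eq:Qp},
$Q[w_n]-Q[v_n]=\alpha_nz_n+\eta Dw_{n-1}$. Lemma~\ref{lem:normal}(a) and
\eqref{eq:b1} therefore give
\begin{equation}\label{eq:e2}
 \|e_n\|_2\leq C(\delta\rho_n+\|z_n\|),\qquad n\geq0.
\end{equation}
Subtract the two equations \eqref{eq:p}. With $M_1z_0$ read as $z_0$,
\begin{gather*}
 \alpha_n\frac{z_n-M_nz_{n-1}}h=\cL_{w_n,w_{n-1}}z_n+f_n,\\
 f_n=d_nz_{n-1}+(\cL_{w_n,w_{n-1}}-\cL_{v_n,v_{n-1}})q_n.
\end{gather*}
By \eqref{eq:ops}, Proposition~\ref{prop:q}, and \eqref{eq:e2},
\[
 \|f_n\|\leq C\omega_n\|z_{n-1}\|+C\delta\rho_n,\qquad
 |\cB_{w_n,w_{n-1}}z_n|\leq C\delta\rho_n.
\]
Lemma~\ref{lem:damp} and \eqref{eq:e2} give
$\|z_n\|+\|e_n\|_2\leq C\delta\rho_n$. Since $z_n=(e_n-e_{n-1})/h$ for
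$n\geq1$, letting $h\to0$ proves (ii).
\end{proof}

\appendix

\section{The steady profile}\label{app:W}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Identity \eqref{eq:first} uses only positivity and the wall condition. For $W$
it gives $-W'\geq b/W$. Hence
\[
 W^2\geq2\int_\eta^1b\,d\zeta\geq m(1+\eta)(1-\eta)^2,
 \qquad\text{so}\qquad (b/W)^2\leq2m.
\]
Let $G=-WW''$. The steady equation says that
\begin{equation}\label{eq:G}
 G+k\eta=-bW'/W.
\end{equation}
Differentiating this identity, we find
\[
 bG'=G^2+\bigl[(m-1)\eta+(b/W)^2\bigr]G-k(c\eta^2+b).
\]
The bracket is at most $2k$, and $c\eta^2+b\geq c$. Also $\gamma=2c/5$ and
$c\leq k$. Thus, wherever $0\leq G\leq\gamma$,
\[
 bG'\leq\gamma^2+2k\gamma-kc\leq-kc/25.
\]
Suppose that $G<\gamma$ somewhere. Since $1/b$ is not integrable at $\eta=1$,
$G$ becomes negative and stays negative. Then $W$ is convex near $1$, and
$W(1)=0$ gives $-(1-\eta)W'\geq W$ there. By \eqref{eq:G},
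$G\geq m(1+\eta)-k\eta>0$, a contradiction.

Therefore $G\geq\gamma$. In particular $W$ is concave, so $-(1-\eta)W'\leq W$.
This gives $-bW'\leq2mW$, and \eqref{eq:G} gives $G\leq2m$.
\end{proof}

\section{Edge packets and the hypothesis on the background}\label{app:false}

The example adapts the edge packets of \cite[Appendix~B]{GTXYZ}. They are used
there to show that the hypotheses of Theorem~\ref{thm:A} do not make the
solution map uniformly continuous. The additional observation is that such
packets also satisfy \eqref{eq:printed} uniformly.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Let $r=\int_0^\eta d\zeta/W$, so that $\partial_r=W\partial_\eta$ and
$\partial_rW'=-G$. Lemma~\ref{lem:W} and \eqref{eq:G} give
\[
 -\partial_r\ln(1-\eta)=\frac W{1-\eta}\asymp|W'|\asymp1+r.
\]
Hence $\sigma\asymp1+r$, $W\asymp(1-\eta)\sigma$, and $1-\eta$ has Gaussian
decay in $r$. With $\bar d=\int_0^\infty(1-\eta)\,dr$, \eqref{eq:first} gives
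\begin{equation}\label{eq:tail}
 W'=-c(r-\bar d)+o(1),\qquad b/W=o(1)\qquad(r\to\infty).
\end{equation}
For any $g$,
\begin{equation}\label{eq:ratio}
 \frac{Q[Wg]}W=g^2g_{rr}+\Bigl(g^2W'-\frac bW\Bigr)g_r-Gg(g^2-1).
\end{equation}

\smallskip
\noindent\emph{The backgrounds.}
Put $\kappa=W(0)^2/m$. Let $\Phi\not\equiv0$ be smooth and nondecreasing, zero
on $(-\infty,0]$, and constant on $[1,\infty)$, with second derivative at most
$\gamma\kappa$. For large $j$, take $\ws_0=Wg$, where
\[
 g^2=1+\frac{\kappa+\eta(2-\eta)+\Phi(r-\bar d-j)}j.
\]
The choice of $\kappa$ gives the wall condition. Since $g_r\geq0$ and
$g_{rr}\leq\gamma\kappa/(2jg)$, \eqref{eq:ratio} gives
\begin{equation}\label{eq:margin}
 Q[\ws_0]\leq-\frac{\gamma\kappa}{2j}W.
\end{equation}
By \eqref{eq:G}, $W(\ws_0)''=g_{rr}+W'g_r-Gg$ is a polynomial, with
coefficients bounded in $j$, in the functions
\[
 \eta,\quad W,\quad WW',\quad \frac{1-\eta}W,\quad \frac{(1-\eta)W'}W,\quad
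 g^{\pm1},\quad \Phi^{(i)},\quad \frac{W'\Phi^{(i)}}j\qquad(i\geq1).
\]
Each of these is bounded uniformly in $j$, and $(1-\eta)\partial_\eta$ maps
each to a polynomial of the same kind. Thus
$W(1-\eta)^{i-2}|\partial_\eta^i\ws_0|$ is uniformly bounded for $i=2,3,4$. So
\eqref{eq:data} and \eqref{eq:printed} hold with $E$ independent of $j$.

The $l$-th corner condition prescribes $\partial_\eta^{2l+1}\ws_0(0)$ as a
smooth function of the lower derivatives. It holds for $W$, and near the wall
each derivative of $\ws_0-W$ is $O(1/j)$. We can therefore impose finitely many
of these conditions by adding $\chi(\eta/\eps)\sum_{l\geq1}a_l\eta^{2l+1}$ with
$a_l=O(1/j)$. Here $\chi$ is a cutoff that equals $1$ near $0$ and vanishes
beyond $1/2$. The correction is $O(\eps/j)$ in $C^2$. For a fixed small $\eps$,
\eqref{eq:margin} shows that all the hypotheses are preserved.

\smallskip
\noindent\emph{The perturbations.}
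Fix $0\not\equiv\vartheta\in C_c^\infty((-\infty,\ln L))$ and set
\[
 w_0=\ws_0+j^{-1}\vartheta(\xi)(1-\chi(\eta))W.
\]
These data are compatible to the same order, and $\|w_0-\ws_0\|_\X=O(1/j)$.
Suppose that for all large $j$ there is a solution with
$\|w-\ws\|_\X\leq C/j$ for $0\leq s\leq1$. Consider
\[
 H_j=j(\ws/W-1),\qquad Y_j=j(w/W-1)
\]
as functions of $s$, $\xi$, and $\zeta=r-\bar d-je^{cs}$. They are uniformly
bounded, since $W\leq\ws\leq\ws_0$, and so is $\partial_\xi Y_j$. By
\eqref{eq:ratio}, both solve
\[
 \alpha Y_s+\eta Y_\xi=g^2Y_{\zeta\zeta}
 +\Bigl(\alpha cje^{cs}+g^2W'-\frac bW\Bigr)Y_\zeta-Gg(g+1)Y,
\]
where now $g=1+Y/j$. For bounded $\zeta$, both $\alpha$ and $\eta$ are
$1+o(1/j)$. By \eqref{eq:tail}, the coefficient of $Y_\zeta$ is
$-c\zeta-2ce^{cs}Y+o(1)$, and $G=-\partial_rW'$ tends to $c$ weak-$*$.

At fixed $\xi$, regard $\eta Y_\xi$ as a bounded source. The diffusion
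coefficient tends to $1$, the other coefficients are locally bounded, and the
initial values are locally bounded in $C^2$. The local $L^p$ estimates
\cite[Chapter~IV]{LSU} then bound $Y_s$ and $Y_{\zeta\zeta}$ in
$L^p_{\rm loc}$ up to $s=0$, for every finite $p$. A subsequence of $(H_j,Y_j)$
thus converges locally uniformly to bounded solutions $H$ and $Y$ of
\[
 Y_s+Y_\xi=Y_{\zeta\zeta}-c(\zeta+2e^{cs}Y)Y_\zeta-2cY,
\]
with $H|_{s=0}=(\kappa+1+\Phi(\zeta))/2$ and $(Y-H)|_{s=0}=\vartheta(\xi)$.

In the moving coordinates, the assumed bound on $\partial_s(w-\ws)$ reads
\[
 |(\partial_s-cje^{cs}\partial_\zeta)(Y_j-H_j)|\leq C.
\]
Dividing by $j$ and passing to the limit shows that $Z=Y-H$ does not depend on
$\zeta$. Subtracting the two limit equations, we get
\[
 Z_s+Z_\xi+2cZ=-2ce^{cs}ZH_\zeta.
\]
For small $s$, $Z\neq0$ on an interval of $\xi$, so $H_\zeta$ does not depend
on $\zeta$. Since $H$ is bounded, it is constant in $\zeta$ for small $s>0$.
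This contradicts its initial value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GTXYZ} C. Gao, T. Tao, Z. Xin, S.-T. Yau, and C. Zhao,
\textit{Semi-similar Prandtl flows near a stagnation point: dynamical selection
and nonlinear stability}, arXiv preprint, October 2026.

\bibitem{GZZ} C. Gao, L. Zhang, and C. Zhao, \textit{Symmetric stationary
boundary layer}, arXiv:2303.17781 (2023).

\bibitem{GWZ} Y. Guo, Y. Wang, and Z. Zhang, \textit{Dynamic stability for
steady Prandtl solutions}, Ann. PDE 9 (2023), Paper No.~16.

\bibitem{H} P. Hartman, \textit{Ordinary Differential Equations}, 2nd ed.,
SIAM, Philadelphia, 2002.

\bibitem{JLY} H. Jia, Z. Lei, and C. Yuan, \textit{Global well-posedness and
regularity of the dynamical Prandtl equation}, arXiv:2606.13134 (2026).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva,
\textit{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc.,
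Providence, 1968.

\bibitem{O} O. A. Oleinik, \textit{Solutions of the system of equations of
boundary layer theory by the method of straight lines}, Dokl. Akad. Nauk SSSR
174 (1967), 1288--1291.

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \textit{Mathematical Models in
Boundary Layer Theory}, Chapman \& Hall/CRC, Boca Raton, 1999.

\bibitem{Sun} B. H. Sun, \textit{Similarity solutions of a class of unsteady
laminar boundary layer}, Phys. Fluids 36 (2024), 083616.

\bibitem{WGZ} J. Wang, W. Gao, and Z. Zhang, \textit{Singular nonlinear
boundary value problems arising in boundary layer theory}, J. Math. Anal. Appl.
233 (1999), 246--256.

\bibitem{XZ} Z. Xin and L. Zhang, \textit{On the global existence of solutions
to the Prandtl system}, Adv. Math. 181 (2004), 88--133.

\bibitem{XZZ} Z. Xin, L. Zhang, and J. Zhao, \textit{Global well-posedness and
regularity of weak solutions to the Prandtl's system}, SIAM J. Math. Anal. 56
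(2024), 3042--3081.

\end{thebibliography}
\end{document}
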